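\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\iY}{\mathcal{Y}}

\title{Sets of large dimension determine many shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m\ge3$. We prove that if a Borel set $E\subset\R^n$ has Hausdorff dimension greater than $n/m+m^2$, then the similarity classes of its $m$-point subsets form a set of dimension at least $1$. No regularity of $E$ is assumed. Both $n/m$ and $1$ are best possible: the set of classes can have dimension $0$ when $\dim_H E=\lfloor n/m\rfloor-m$, and dimension at most $1$ when $\dim_H E=\lfloor n/(m-1)\rfloor-m$.

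For triangles this determines the least possible dimension for all values of $\dim_H E$ outside two intervals of bounded length. It takes the values $0$, $1$, $2$, with jumps at $n/3$ and $n/2$.

The angle set jumps at $n/3$ as well. It can have dimension $0$ when $\dim_H E=\lfloor n/3\rfloor-3$, and it has dimension at least $1/2$ whenever $\dim_H E>n/3+6$.
\end{abstract}

\maketitle

\section{Introduction}

Falconer \cite{Falc} asked whether every compact set $E\subset\R^n$ of Hausdorff dimension greater than $n/2$ determines a set of distances of positive measure. A proof was given recently in \cite{OpenAI}, and lattice examples show that $n/2$ cannot be lowered.

M\'ath\'e \cite{Mathe} singled out the corresponding question for the set $\iA(E)$ of angles formed by triples of points of $E$. He used lattices to construct a set of dimension $n/6$ for which $\iA(E)$ is Lebesgue null. In the positive direction, Iosevich, Mourgoglou and Palsson \cite{IMP} obtained positive measure above dimension $(n+1)/2$, and Iosevich and Palsson \cite{IP} above $n/2$. The problem of finding a prescribed angle is studied in \cite{Har}.

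One can also ask how many triangles or simplices $E$ determines. The congruence classes of triangles have positive measure if $\dim_H E>(2n+1)/3$ \cite{GILP}, and non-empty interior if $n\ge4$ and $\dim_H E>2n/3+1$ \cite{PR}. The dimension of the set of triangles was studied by Yu \cite{Yu}.

All these positive results for large $n$ require dimension at least about $n/2$, the threshold for a single distance. This paper concerns the range below $n/2$. We show that for configurations of $m$ points the critical dimension is $n/m$, up to an additive constant independent of $n$, and we find the exact size of the jump there.

Our main result, Theorem~\ref{main}, implies that for $m\ge3$ and every Borel set $E\subset\R^n$,
$$\dim_H E>\frac nm+m^2\quad\Longrightarrow\quad \dim_H\iS_m(E)\ge1,$$
where $\iS_m(E)$ is the set of similarity classes of $m$-point subsets of $E$. For $m=3$ the constant $m^2$ can be replaced by $6$. In the other direction, there is a compact set of dimension $\lfloor n/m\rfloor-m$ for which $\iS_m(E)$ has dimension $0$, and one of dimension $\lfloor n/(m-1)\rfloor-m$ for which it has dimension at most $1$ (Theorem~\ref{lenz}). For triangles we obtain the whole picture apart from two bounded intervals (Theorem~\ref{triangles}).

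The main result also applies to any single smooth function of the mutual distances which depends on each of them. In particular,
$$\dim_H E>\frac n3+6\quad\Longrightarrow\quad \dim_H\iA(E)\ge\frac12,$$
whereas $\iA(E)$ can have dimension $0$ when $\dim_H E=\lfloor n/3\rfloor-3$ (Theorem~\ref{angles}). So the threshold in M\'ath\'e's question is at least $n/3-O(1)$. We expect it to be $n/3+O(1)$, but we do \emph{not} prove that $\iA(E)$ has positive measure in this range.

Here is the idea of the proof. Suppose there are few shapes. Then at a suitable scale $\delta$ the vector of squared distances from a point $x$ to the other points $y_2,\dots,y_m$ lies in a set of dimension less than $1$. A typical linear functional is almost injective on such a set, and it also omits most values. Injectivity shows that a typical combination $\sum\omega_vy_v$ retains all the information about the $y_v$ in the subspace spanned by the possible positions of $x$. The omitted values show that $x$ and this combination together have no more dimension than that subspace. We then repeat the argument in the orthogonal complement.

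This works when, in each direction, the sets involved are either spread out or flat to the full precision $\delta$. For a general set this can fail at infinitely many scales. The second half of the proof shows that all these failures together carry little mass.

Several ingredients are classical. We use Kaufman's proof \cite{Kaufman} of Marstrand's theorem, Falconer's Fourier argument \cite{Falc}, and the discretisation of Hausdorff dimension by Katz and Tao \cite{KT}. Our examples are built from Lenz's orthogonal spheres (see \cite{Erdos}). As in \cite{Mathe, FP}, we meet countably many requirements one at a time at rapidly decreasing scales.

Section~\ref{smain} contains the proof of the main result, apart from two lemmas which are postponed to Sections~\ref{sboxes} and~\ref{sbilinear}. Angles are treated in Section~\ref{sangles}, the examples in Section~\ref{slenz}, and triangles in Section~\ref{striangles}. Section~\ref{sopen} lists open questions.

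\begin{notation}
For a tuple $x=(x_1,\dots,x_m)$ of distinct points of $\R^n$ let
$$G(x)=\big(|x_i-x_j|^2\big)_{i<j}\in\R^{\binom m2},\qquad \Sigma(x)=G(x)/\|G(x)\|_1 .$$
These record the congruence class and the similarity class of $x$. Let $\Delta_m(E)$ and $\iS_m(E)$ be the sets of values of $G$ and $\Sigma$ on tuples of distinct points of $E$. The second is a locally Lipschitz image of the first, so $\dim_H\iS_m(E)\le\dim_H\Delta_m(E)$. Put
$$L_p=m+pm+\binom p2,\qquad c_m=\frac1m\sum_{p=1}^{m-1}(1+L_p).$$
Then $c_3=6$, and $c_m\le m^2$ for all $m\ge3$.

We write $\|\sigma\|$ for the total mass of a measure and $e(t)=e^{2\pi it}$. Constants implied by $\lesssim$ and $O(\cdot)$ never depend on the scale $\delta$. For Frostman's lemma and other standard facts see \cite{Mattila}.
\end{notation}

\section{Main result}\label{smain}

Let $m\ge3$, and let $K_1,\dots,K_m\subset B(0,1)\subset\R^n$ be pairwise disjoint compact sets carrying probability measures $\mu_i$ with
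\begin{equation}\label{frostman}
\mu_i(B(x,r))\lesssim r^s,\qquad s>n/m+c_m .
\end{equation}
Write $K=\prod K_i$ and $\mu=\prod\mu_i$, and write $K_I$, $\mu_I$ for the products over $i\in I$. Fix $0<\gamma<1$, and then fix
\begin{equation}\label{param}
0<\kappa<\frac{s-n/m-c_m}{4n},\qquad \eps=\frac{\kappa(1-\gamma)}3,\qquad \eta=\frac{\eps}{mn^2}.
\end{equation}
Let $\delta$ be a small dyadic number, and let $[t]$ denote $t$ rounded down to $\delta\Z$.

A set $T\subset\delta\Z^p\cap[0,4]^p$ is \emph{thin} if every ball of radius $r\ge\delta$ contains at most $\delta^{-\eps}(r/\delta)^\gamma$ of its points. For $\omega\in[0,1]^p$, a point $t\in T$ is \emph{$\omega$-good} if
$$\#\{t'\in T:|\omega\cdot(t'-t)|\le\rho\}\le\delta^{-2\eps}(\rho/\delta)^\gamma\quad\text{for }\rho=\delta\text{ and for }\rho=\delta^{1-\kappa}.$$
For these two values of $\rho$, an interval of length $\rho$ therefore contains $\omega\cdot t$ for at most $\delta^{-2\eps}(\rho/\delta)^\gamma$ good points $t$.

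\begin{lemma}\label{good}
If $T$ is thin and $t\in T$, then $t$ is $\omega$-good for all $\omega\in[0,1]^p$ outside a set of measure $O(\delta^\eps)$.
\end{lemma}

\begin{proof}
The set of $\omega$ with $|\omega\cdot z|\le\rho$ has measure $O(\rho/|z|)$. Group the points $t'$ according to the dyadic size of $|t'-t|$. The average over $\omega$ of the count in the definition is then
$$\lesssim\sum_{j\ge0}\delta^{-\eps}(2^j\rho/\delta)^\gamma2^{-j}\lesssim\delta^{-\eps}(\rho/\delta)^\gamma,$$
because $\gamma<1$. Now apply Markov's inequality.
\end{proof}

The next definition describes the sets of tuples to which we shall apply this. Fix $w\in K$, an index $i$, and a non-empty set $P$ of other indices. The \emph{labels} of $z\in K_i$ and $y\in K_P$ are
$$\lambda(z)=\big([|z-w_l|^2]\big)_{l\le m},\qquad
\lambda'(y)=\Big(\big([|y_v-w_l|^2]\big)_{v\in P,\,l\le m},\ \big([|y_u-y_v|^2]\big)_{u<v\in P}\Big).$$
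The pair $(\lambda,\lambda')$ takes $O(\delta^{-L_p})$ values, where $p=\#P$. Put
$$\tau(z,y)=\big([|z-y_v|^2]\big)_{v\in P}.$$
A Borel set $\Omega\subset K$ is \emph{sparse} if for every choice of $w$, $i$, $P$ there are thin sets $T(\lambda,\lambda')$ such that
\begin{equation}\label{sparse}
\tau(x_i,x_P)\in T\big(\lambda(x_i),\lambda'(x_P)\big)\qquad\text{whenever }\prod_{l=1}^m\{x_l,w_l\}\subset\Omega .
\end{equation}

For $I\subset\{1,\dots,m\}$, an \emph{$I$-box} is an array $(w_{i,l})$, where $i\in I$, $0\le l\le n+1$ and $w_{i,l}\in K_i$. We measure sets of $I$-boxes by $\prod_{i\in I}\mu_i^{n+2}$. An $I$-box \emph{lies in} $S\subset K_I$ if $\prod_{i\in I}\{w_{i,0},\dots,w_{i,n+1}\}\subset S$.

The \emph{sides} of an $I$-box are the vectors $w_{i,l}-w_{i,0}$, $l\ge1$. Its \emph{heights} are the distances from one side to the linear span of some, possibly empty, set of other sides. It is \emph{$\delta$-settled} if none of its heights belongs to $(\delta,\delta^\eta)$. When $I=\{1,\dots,m\}$ we just say \emph{box}. A box is \emph{$\delta$-settled away from $v$} if it is $\delta$-settled after the points $w_{v,l}$ are deleted.

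\begin{prop}\label{core}
Let $\delta$ be sufficiently small and let $\Omega\subset K$ be sparse. Then, for every $v$, the boxes which lie in $\Omega$ and are $\delta$-settled away from $v$ have measure at most $\delta^\eta$.
\end{prop}

\begin{proof}
By symmetry let $v=m$, and suppose that these boxes have measure greater than $\delta^\eta$.

\emph{Step 1: a flag of subspaces.}
Take such a box. Write $w_i=w_{i,0}$ and $u_{i,l}=w_{i,l}-w_i$, and let $U_0=\{0\}$. For $i=1,\dots,m-1$ in turn, let $d_i\ge0$ be the largest integer such that each $u_{i,l}$ with $1\le l\le d_i$ has distance at least $\delta^\eta$ from $U_{i-1}+\operatorname{span}(u_{i,1},\dots,u_{i,l-1})$. Put
$$U_i=U_{i-1}+\operatorname{span}(u_{i,1},\dots,u_{i,d_i}),\qquad x_i=w_{i,d_i+1}.$$
Note that $d_i\le n$. As the box is settled away from $m$,
\begin{equation}\label{flat}
\operatorname{dist}(x_i-w_i,U_i)\le\delta .
\end{equation}
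Finally put $U_m=\R^n$ and $x_m=w_{m,1}$. Let $W_j$ be the orthogonal complement of $U_{j-1}$ in $U_j$.

By pigeonholing we fix the numbers $d_i$. By Fubini's theorem we then fix all entries of the box except $x_1,\dots,x_m$, in such a way that the admissible tuples $(x_1,\dots,x_m)$ form a set $\Gamma$ with $\mu(\Gamma)\ge\delta^{2\eta}$. The subspaces $U_j$ are now fixed. Every $x\in\Gamma$ satisfies \eqref{flat}, and the whole corresponding box lies in $\Omega$.

For $i<m$, replace $\mu_i$ by its normalised restriction to the set \eqref{flat}. This does not decrease $\mu(\Gamma)$, and it multiplies the constant in \eqref{frostman} by at most $\delta^{-2\eta}$.

\emph{Step 2: the mass of each set in each $W_j$.}
Fix a grid of $\delta$-cubes in every $W_j$. Let $\iD_j$ be the partition of $\R^n$ according to the cubes containing the projections to $W_1,\dots,W_j$; thus $\iD_0$ is trivial. Write $\iD_j(z)$ for the cell containing $z$. The points $z$ with $\mu_v(\iD_m(z))<\delta^{n+1}$ have $\mu_v$-measure $O(\delta)$. By dyadic pigeonholing there are therefore sets $K_v'\subset K_v$ and numbers $a_{v,j}$, with $a_{v,0}=0$, such that
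$$\delta^{a_{v,j}}\le\mu_v(\iD_j(z))<2\delta^{a_{v,j}}\qquad(z\in K_v',\ 0\le j\le v)$$
and $\mu(\Gamma\cap\prod K_v')\ge\delta^{3\eta}$. We may assume that $K_v'$ is contained in the set \eqref{flat} for $v<m$, and we replace $\Gamma$ by $\Gamma\cap\prod K_v'$.

A cell of $\iD_v$ meets the support of $\mu_v$ in a set of diameter $O(\delta)$, so $a_{v,v}\ge s-3\eta$. Put $e_{v,j}=a_{v,j}-a_{v,j-1}$. We claim that
\begin{equation}\label{stage}
\sum_{v=j}^m e_{v,j}\le\dim W_j+1+L_{m-j}+3n\kappa\quad(j<m),\qquad e_{m,m}\le\dim W_m+3n\kappa .
\end{equation}
Summing over $j$ gives $m(s-3\eta)\le n+mc_m+3mn\kappa$, which contradicts \eqref{param}. So it remains to prove \eqref{stage}.

Fix $j$. By averaging, we can fix $x_1,\dots,x_{j-1}$ and cells $C_v\in\iD_{j-1}$, $v\ge j$, so that the corresponding section $\Gamma'$ of $\Gamma$ has measure at least $\delta^{3\eta}$ with respect to $\prod_{v\ge j}\nu_v$. Here
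$$\nu_v=\mu_v|_{C_v\cap K_v'}\big/\mu_v(C_v).$$
These measures have mass at most $1$, and
\begin{equation}\label{cell}
\nu_v(D)\le2\delta^{e_{v,j}}\qquad(D\in\iD_j).
\end{equation}
If $j=m$, then $\nu_m$ lives on $O(\delta^{-\dim W_m})$ such cells, and the second part of \eqref{stage} follows. If $W_j=\{0\}$, then all $e_{v,j}$ vanish. So assume $j<m$ and $d=\dim W_j=d_j\ge1$.

\emph{Step 3: a linear combination of the later points.}
Apply \eqref{sparse} with $w=(w_1,\dots,w_m)$, $i=j$ and $P=\{j+1,\dots,m\}$. Write the elements of $\Gamma'$ as $(x,y)$ with $x\in K_j$, $y\in K_P$. For each of them,
$$\tau(z,y)\in T(\lambda(z),\lambda'(y))\qquad\text{for all }z\in\{x,w_{j,1},\dots,w_{j,d}\}.$$
By Lemma~\ref{good} and Fubini's theorem we can fix $\omega\in[0,1]^P$ such that all these $d+1$ points are $\omega$-good for $(x,y)$ in a set $\Gamma''\subset\Gamma'$ of measure at least $\delta^{3\eta}/2$.

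Write $\bar z=z-w_j$, let $\pi$ be the orthogonal projection to $W_j$, and put
$$Y(y)=\sum_{v\in P}\omega_v\,\pi\bar y_v\in W_j .$$
For each $z$ as above, $\bar z$ is within $\delta$ of $U_j$. The projections of $x$ and of the $y_v$ to $U_{j-1}$ are constant up to $O(\delta)$. Hence
\begin{equation}\label{expand}
|z-y_v|^2=|\bar z|^2+|\bar y_v|^2-2\,\pi\bar z\cdot\pi\bar y_v+b+O(\delta),
\end{equation}
where $b$ depends only on $v$ and on which of the $d+1$ points $z$ denotes. The first two terms on the right are determined up to $\delta$ by the labels. Consequently
\begin{equation}\label{linear}
\omega\cdot\tau(z,y)=c-2\,\pi\bar z\cdot Y(y)+O(\delta),
\end{equation}
where $c$ depends only on the labels and on which point $z$ denotes.

\emph{Step 4: this combination is almost injective.}
Let $\iY$ be the set of $y\in\prod_{v\in P}(C_v\cap K_v')$ for which, for every $1\le l\le d$, the point $\tau(w_{j,l},y)$ belongs to its thin set and is $\omega$-good. Suppose that we know $\lambda'(y)$, and know $Y(y)$ up to $\delta$, for some $y\in\iY$.

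By \eqref{linear} and goodness there are $O(\delta^{-2\eps})$ possibilities for each $\tau(w_{j,l},y)$. By \eqref{expand}, these vectors determine all the numbers $\pi u_{j,l}\cdot\pi\bar y_v$ up to $O(\delta)$. The vectors $\pi u_{j,1},\dots,\pi u_{j,d}$ are bounded, and they form a basis of $W_j$ with determinant at least $\delta^{n\eta}$. So each $\pi\bar y_v$ is then determined up to $O(\delta^{1-n\eta})$. Altogether there are
$$O(\delta^{-2n\eps-mn^2\eta})=O(\delta^{-3n\eps})$$
possibilities for the tuple of cells $(\iD_j(y_v))_{v\in P}$.

Let $\sigma'_{\lambda'}$ be the image under $Y$ of $\prod_{v\in P}\nu_v$ restricted to $\{y\in\iY:\lambda'(y)=\lambda'\}$. Let $\sigma_\lambda$ be the image under $x\mapsto\pi\bar x$ of $\nu_j$ restricted to $\{x:\lambda(x)=\lambda\}$. By \eqref{cell}, a ball of radius $\delta$ has measure at most $\alpha$ for $\sigma_\lambda$ and at most $\alpha'$ for $\sigma'_{\lambda'}$, where
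$$\alpha\alpha'\lesssim\delta^{\,e-3n\eps},\qquad e=\sum_{v\ge j}e_{v,j}.$$

\emph{Step 5: the inner products omit most values.}
For $(x,y)\in\Gamma''$, \eqref{linear} with $z=x$ shows that $\pi\bar x\cdot Y(y)$ lies in a bounded set $B_{\lambda,\lambda'}\subset\R$ depending only on the labels. This set is the $O(\delta)$-neighbourhood of the points $(c-\omega\cdot t)/2$, where $t$ runs over the good points of $T(\lambda,\lambda')$. By goodness, its $\delta$-neighbourhood has relative measure
$$O(\delta^{-2\eps-\kappa\gamma+\kappa})=O(\delta^{\eps})$$
in every interval of length $\delta^{1-\kappa}$.

Apply Lemma~\ref{incidence} to each pair $\sigma_\lambda,\sigma'_{\lambda'}$ and sum over the $O(\delta^{-L_{m-j}})$ pairs of labels. Since $\sum\|\sigma_\lambda\|\|\sigma'_{\lambda'}\|\le1$, the Cauchy--Schwarz inequality gives
$$\delta^{3\eta}\lesssim\delta^\eps+\delta^{(e-3n\eps-1-d-\kappa d-L_{m-j})/2}.$$
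As $3\eta<\eps$, for small $\delta$ this forces
$$e\le d+1+L_{m-j}+\kappa n+3n\eps+7\eta,$$
and \eqref{stage} follows.
\end{proof}

The following lemma, proved in Section~\ref{sboxes}, says that settled boxes cannot be avoided at all scales. For $\theta>0$ put $\delta_k=2^{-\lfloor(1+\theta)^k\rfloor}$.

\begin{lemma}\label{boxes}
There is $k_1$, depending on the measures $\mu_i$ and on $\eta$, $\theta$, with the following property. For each $k\ge k_1$ let $\Omega_k$ be the intersection of $K$ with a union of dyadic $\delta_k$-cubes of $\R^{mn}$. Suppose that, for all $k\ge k_1$ and all $v$, the boxes which lie in $\Omega_k$ and are $\delta_k$-settled away from $v$ have measure at most $\delta_k^\eta$. Then $\sum_{k\ge k_1}\mu(\Omega_k)<1$.
\end{lemma}

\begin{theorem}\label{main}
Let $m\ge3$, and let $K_1,\dots,K_m\subset\R^n$ be pairwise disjoint compact sets, each of Hausdorff dimension greater than $n/m+c_m$. Let $K=\prod K_i$.
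\begin{enumerate}
\item[(a)] We have $\dim_H\Sigma(K)\ge1$.
\item[(b)] Let $\Phi$ be a real-valued $C^1$ function near $G(K)$, none of whose partial derivatives vanishes anywhere on $G(K)$. Then $\dim_H\Phi(G(K))\ge1/(m-1)$.
\end{enumerate}
In particular, $\dim_H\iS_m(E)\ge1$ for every Borel set $E\subset\R^n$ with $\dim_H E>n/m+c_m$.
\end{theorem}

\begin{proof}
After rescaling, Frostman's lemma provides measures satisfying \eqref{frostman}. All coordinates of $G$ on $K$ lie in an interval $[c,4]$ with $c>0$. In case (b) we restrict the $\mu_i$ to small balls, so that $G(K)$ lies in the interior of a closed cube $Q$ on which no partial derivative of $\Phi$ vanishes.

Let $F=\Sigma$ in case (a) and $F=\Phi\circ G$ in case (b), and let $Z=F(K)$. Suppose the conclusion fails. Then we can choose $\gamma_0>\dim_H Z$ and $\gamma<1$ with $\gamma=\gamma_0$ in case (a) and $\gamma=(m-1)\gamma_0$ in case (b). Fix the parameters \eqref{param}, put $\theta=\eps/m$, and let $k_0\ge k_1$ be large.

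Cover $Z$ by finitely many disjoint dyadic cubes $R$ with $\sum\ell(R)^{\gamma_0}<\delta_{k_0}^{\gamma_0}$, where $\ell$ is the side length. Whenever the cubes of the cover inside some dyadic cube $R'$ contribute more than $\ell(R')^{\gamma_0}$ to the sum, replace them by $R'$. This decreases both the sum and the number of cubes, so the process stops.

For $k\ge k_0$ let $Z_k$ be the union of the final cubes with $\delta_{k+1}<\ell(R)\le\delta_k$. These sets cover $Z$. Since $\delta_{k+1}\ge\delta_k^{1+\theta}/4$, the part of $Z_k$ in any ball of radius $r\ge\delta_k$ can be covered by
\begin{equation}\label{KT}
O\big(\delta_k^{-\theta}(r/\delta_k)^{\gamma_0}\big)
\end{equation}
cubes of side $\delta_k$. Let $\Omega_k$ be the intersection of $K$ with the union of the dyadic $\delta_k$-cubes which meet $K\cap F^{-1}(Z_k)$, and let $\Omega_k=\emptyset$ for $k<k_0$. The sets $\Omega_k$ cover $K$, and $F(\Omega_k)$ lies within $O(\delta_k)$ of $Z_k$.

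We check that $\Omega_k$ is sparse at scale $\delta=\delta_k$. Fix $w$, $i$, $P$, and suppose $\prod\{x_l,w_l\}\subset\Omega_k$.

In case (a), consider the tuple with entries $x_l$ for $l\in P\cup\{i\}$ and $w_l$ otherwise. It belongs to $\Omega_k$. Let $t$ be the vector of its squared distances from $x_i$ to the $x_v$, $v\in P$, and let $g$ be the vector of its other squared distances. Then $g$ is determined up to $O(\delta)$ by the labels, and it has at least one coordinate because $m\ge3$. For fixed $g$ the map
$$t\mapsto(t,g)/(\|t\|_1+\|g\|_1)$$
is bi-Lipschitz, uniformly while all coordinates lie in $[c/2,4]$. So \eqref{KT} shows that $\tau(x_i,x_P)$ lies in a thin set depending only on the labels.

In case (b), for each $v\in P$ consider the tuple with entries $x_i$, $x_v$, and $w_l$ for $l\ne i,v$. All its squared distances except $|x_i-x_v|^2$ are determined up to $O(\delta)$ by the labels, and $\Phi$ is bi-Lipschitz in each variable on $Q$. So $[|x_i-x_v|^2]$ lies in a subset of $\delta\Z$ which depends only on the labels and satisfies the bound \eqref{KT}. The product of at most $m-1$ such sets is thin.

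By Proposition~\ref{core} the sets $\Omega_k$ satisfy the hypothesis of Lemma~\ref{boxes}. Thus $\sum\mu(\Omega_k)<1$, although they cover $K$. This contradiction proves (a) and (b).

For the last statement, take a Frostman measure on a compact subset of $E$, and intersect its support with disjoint closed balls centred at $m$ points of the support.
\end{proof}

\begin{remark}
The constant $c_m$ comes mostly from summing over the labels, and we have not tried to optimise it. What matters is that it depends neither on $n$ nor on $\gamma$. The independence of $\gamma$ is what gives the exact value $1$ in (a).
\end{remark}

\section{Angle sets}\label{sangles}

\begin{theorem}\label{angles}
Every Borel set $E\subset\R^n$ with $\dim_H E>n/3+6$ satisfies $\dim_H\iA(E)\ge1/2$. For $n\ge12$ there is a compact set $E\subset\R^n$ of dimension $\lfloor n/3\rfloor-3$ with $\dim_H\iA(E)=0$.
\end{theorem}

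\begin{proof}
Take a Frostman measure of exponent greater than $n/3+6$ on a compact subset of $E$, and take three distinct points $x,y,z$ of its support. Name them so that the largest angle is at $x$; then the angles at $y$ and $z$ are less than $\pi/2$. With $a=|x-y|^2$, $b=|x-z|^2$, $c=|y-z|^2$, the cosine of the angle at $x$ is
$$\Phi(a,b,c)=\frac{a+b-c}{2\sqrt{ab}} .$$
Its partial derivatives are
$$\frac{a-b+c}{4a\sqrt{ab}},\qquad\frac{b-a+c}{4b\sqrt{ab}},\qquad-\frac1{2\sqrt{ab}} .$$
They are non-zero, since the angles at $y$ and $z$ are not right angles. Apply Theorem~\ref{main}(b) to the parts of the support in small closed balls around $x,y,z$. The set of cosines has dimension at least $1/2$, and hence so does $\iA(E)$.

For the second statement take the set of Theorem~\ref{lenz} below with $m=r=3$. Then $\Delta_3(E)$ has dimension $0$, and $\iA(E)$ is its image under the locally H\"older map $\arccos\circ\,\Phi$.
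\end{proof}

\begin{remark}\label{marstrand}
Near a non-degenerate triangle, two of the angles $(\alpha,\beta)$ are bi-Lipschitz coordinates for the similarity class. So if $\dim_H E>n/3+6$, the pairs $(\alpha,\beta)$ determined by $E$ form a planar set of dimension at least $1$. By Marstrand's projection theorem, the set of values of $\alpha+u\beta$ then has dimension $1$ for almost every real $u$. M\'ath\'e's question concerns the single value $u=0$.
\end{remark}

\section{Sets with few shapes}\label{slenz}

Divide $\{1,\dots,m\}$ into $r$ classes whose sizes differ by at most one. Let $t(m,r)$ be the number of pairs lying in a common class. Thus $t(m,m)=0$ and $t(m,m-1)=1$.

\begin{theorem}\label{lenz}
Let $2\le r\le m$, and suppose $d=\lfloor n/r\rfloor-m\ge1$. There is a compact set $E\subset\R^n$ of Hausdorff dimension $d$ with $\dim_H\Delta_m(E)\le t(m,r)$.
\end{theorem}

\begin{proof}
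We construct finite sets $P_h$ and radii $\rho_h$, starting from $P_0=\{0\}$, $\rho_0=1$. The closed balls of radius $\rho_h$ centred at the points of $P_h$ will be disjoint; they form generation $h$.

To pass to the next generation, choose a $(d+1)$-dimensional subspace $H_q$ for each $q\in P_h$, and a radius $\rho_{h+1}\le2^{-(h+1)^2}$ much smaller than $\rho_h$. On the sphere in $q+H_q$ with centre $q$ and radius $\rho_h/2$, take a $3\rho_{h+1}$-separated set of exactly $\lfloor c(\rho_h/\rho_{h+1})^d\rfloor$ points. Here $c>0$ is a small constant depending on $d$. These points are the children of $q$, and all the children together form $P_{h+1}$. Let $E$ be the set of points belonging to a ball of every generation.

Distribute unit mass equally among the balls of each generation. We have $\#P_h\ge(c/2)^h\rho_h^{-d}$. If $\rho_{h+1}\le\rho<\rho_h$, a ball of radius $\rho$ meets $O(1)$ balls of generation $h$ and $O((\rho/\rho_{h+1})^d)$ balls of generation $h+1$. Its mass is therefore $O((2/c)^h\rho^d)$. As $\rho<2^{-h^2}$, the mass distribution principle gives $\dim_H E\ge d$, whatever the subspaces $H_q$ are. The reverse inequality holds because $\#P_h\le\rho_h^{-d}$.

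We now choose the $H_q$. Fix mutually orthogonal subspaces $V_1,\dots,V_r$ of dimension $d+m$. A \emph{task} is a tuple $(B_1,\dots,B_m)$ of distinct balls of one generation. Each task will take finitely many steps to perform, and countably many tasks arise. So we can schedule the construction in such a way that every task is performed infinitely often.

Suppose we start the task $(B_1,\dots,B_m)$ at generation $h_0$. Call the points of $P_{h_0}$ \emph{roots}. For a root $p\in B_i$ let $V(p)$ be the subspace $V_k$, where $k$ is the class of $i$. For the other roots let $V(p)=V_1$. Throughout the task we take $H_q\subset V(p)$ whenever $q$ is $p$ or descends from $p$. All such $q$ then stay in $p+V(p)$.

The task has one step for each tuple of roots $(p_1,\dots,p_m)$ with $p_i\in B_i$. Suppose this step starts at generation $h$. If $q\in P_h$ is $p_i$ or descends from it, choose $H_q\subset V(p_i)$ orthogonal to the $m-1$ vectors $q-p_j$, $j\ne i$. This is possible since $\dim V(p_i)=d+m$.

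Let $i$ and $j$ belong to different classes, and let $q,q'\in P_h$ come from $p_i,p_j$. Let $q+u$ and $q'+u'$ be children of $q$ and $q'$. Then $u\perp u'$. Moreover $u$ is orthogonal to $q-p_j$ and to $q'-p_j\in V(p_j)$, so $u\perp q-q'$. In the same way $u'\perp q-q'$. Hence
$$|(q+u)-(q'+u')|^2=|q-q'|^2+\rho_h^2/2 .$$

Consider the tuples $x\in E^m$ with $x_i$ in the ball of generation $h_0$ around $p_i$, for each $i$. All but $t=t(m,r)$ coordinates of $G(x)$ are determined, up to $O(\rho_{h+1})$, by the balls of generation $h$ containing the $x_i$. So these values $G(x)$ are covered by $O((\#P_h)^m\rho_{h+1}^{-t})$ cubes of side $\rho_{h+1}$. We choose $\rho_{h+1}$ so small that this number is at most $\rho_{h+1}^{-t-1/(h+1)}$.

Every point of $\Delta_m(E)$ is covered at infinitely many steps, and $\sum_h\rho_{h+1}^{\,\beta-1/(h+1)}<\infty$ for every $\beta>0$. So $\Delta_m(E)$ has zero $(t+\beta)$-dimensional Hausdorff measure for every $\beta>0$.
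\end{proof}

\begin{remark}\label{sharp}
The case $r=m$ shows that the threshold in Theorem~\ref{main} is sharp up to an additive constant depending only on $m$. The case $r=m-1$ shows that the value $1$ is sharp. More precisely, if
$$n/m+c_m<s\le\lfloor n/(m-1)\rfloor-m,$$
then among Borel sets of dimension at least $s$ the minimum of $\dim_H\iS_m(E)$, and that of $\dim_H\Delta_m(E)$, is exactly $1$.
\end{remark}

\section{Triangles}\label{striangles}

\begin{theorem}\label{triangles}
Among Borel sets $E\subset\R^n$ with $\dim_H E\ge s$, where $0<s\le n$, the least possible dimensions of the sets of similarity classes and of congruence classes of triangles are as follows.
$$\begin{array}{l|cc}
&\dim_H\iS_3(E)&\dim_H\Delta_3(E)\\ \hline
s\le\lfloor n/3\rfloor-3&0&0\\
n/3+6<s\le\lfloor n/2\rfloor-3&1&1\\
s>n/2+3&2&3
\end{array}$$
\end{theorem}

\begin{proof}
The first two rows follow from Theorems~\ref{main} and~\ref{lenz}. The third is a routine Fourier estimate, which we include for completeness.

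Take Frostman measures of exponent $s'>n/2+3$ on three disjoint compact subsets of $E$. Let $\nu$ be the image of their product under $G$. To estimate $\widehat\nu(\xi)$ for large $\xi\in\R^3$, suppose that the largest coordinate of $\xi$ is $\xi_{12}$, and fix $x_3$. The phase is then a constant multiple of $\xi_{12}\,x_1\cdot x_2$, plus a function of $x_1$, plus a function of $x_2$. Lemma~\ref{bilinear} gives $|\widehat\nu(\xi)|\lesssim|\xi|^{n/2-s'}$, which is integrable at infinity in $\R^3$.

So $\nu$ has a continuous density, and $\Delta_3(E)$ has non-empty interior. It follows that $\iS_3(E)$ has dimension $2$.
\end{proof}

\section{Finding settled boxes}\label{sboxes}

In this section we prove Lemma~\ref{boxes}. The starting point is that a fixed box has boundedly many heights, so it fails to be settled at only boundedly many well separated scales.

Let $I$ be a set of $m-1$ indices, let $J$ bound the number of heights of an $I$-box, and put
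$$N=(n+2)^{m-1},\qquad\beta=\frac{\eta}{2(n+2)}.$$
Jensen's inequality, applied in one coordinate at a time, shows that the $I$-boxes lying in a Borel set $S\subset K_I$ have measure at least $\mu_I(S)^N$. Call $S$ \emph{$k$-poor} if the $\delta_k$-settled $I$-boxes lying in $S$ have measure at most $\delta_k^\beta$. Borel subsets of $k$-poor sets are $k$-poor.

\begin{lemma}\label{poor}
\begin{enumerate}
\item[(a)] The supremum of the measures of $k$-poor sets tends to $0$ as $k\to\infty$.
\item[(b)] Let $0<a\le1/2$. For each $k$ let $E_k$ be a disjoint union of $k$-poor sets, each of measure at least $a$. Then $\sum_k\mu_I(E_k)\lesssim\log(1/a)$, with a constant independent of $a$ and of the sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $S$ is $k$-poor, then $\mu_I(S)^N$ is at most $\delta_k^\beta$ plus the measure of all $I$-boxes which are not $\delta_k$-settled. Every $I$-box is $\delta_k$-settled for all large $k$, so this tends to $0$ by dominated convergence.

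(b) Choose $M$ such that $\delta_{k+M}^\eta\le\delta_k$ for all $k$. It suffices to treat one residue class of $k$ modulo $M$. In such a class the intervals $(\delta_k,\delta_k^\eta)$ are disjoint, so each $I$-box fails to be $\delta_k$-settled for at most $J$ values of $k$.

Let $A$ be a large constant. There are $O(\log(1/a))$ indices with $\delta_k>a^A$, and we discard them. We claim that the remaining sum is at most $2J+2$.

Otherwise choose finitely many of the remaining indices for which the sum lies in $(2J+2,2J+3]$. The corresponding sets $E_k$ consist of at most $R=(2J+3)/a$ poor sets in total. The sum $f$ of their indicator functions satisfies $f\le R$ and $\int f>J+1$, so $\mu_I\{f>J\}\ge1/R$. Hence some $J+1$ of these poor sets, with distinct indices $k$, have an intersection $S$ of measure at least $R^{-J-2}$. Every $I$-box lying in $S$ is $\delta_k$-settled for one of these indices. Therefore
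$$R^{-(J+2)N}\le\mu_I(S)^N\le(J+1)a^{A\beta}.$$
This is false for all $a\le1/2$ if $A$ is large enough in terms of $J$, $N$, $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{boxes}]
For an index $v$ let $I(v)$ be the set of the other indices. A \emph{$v$-slice} of a subset of $K$ is a section obtained by fixing $x_v$; it is a subset of $K_{I(v)}$. A \emph{$v$-line} is a section obtained by fixing all the other coordinates; it is a subset of $K_v$.

Let $b(x_v)$ be the measure of the $\delta_k$-settled $I(v)$-boxes lying in the slice of $\Omega_k$ at $x_v$. Jensen's inequality and the hypothesis give $(\int b\,d\mu_v)^{n+2}\le\delta_k^\eta$. So the slice is $k$-poor for all $x_v$ outside a set of measure $\delta_k^\beta$.

Delete the exceptional slices for every $v$, and delete the cubes of measure zero. We obtain a set $\Omega_k'$, again made of $\delta_k$-cubes, all of whose slices are $k$-poor, with
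\begin{equation}\label{removed}
\mu(\Omega_k)\le\mu(\Omega_k')+m\delta_k^\beta .
\end{equation}

For dyadic $q$, let $\Omega_k^q$ be the largest union of cubes of $\Omega_k'$ all of whose non-empty lines, in all $m$ directions, have measure at least $q$. It equals $\Omega_k'$ for small $q$. By induction on the number of free coordinates, every non-empty slice of $\Omega_k^q$ has measure at least $q^{m-1}$. By Lemma~\ref{poor}(a), it follows that $\Omega_k^q$ is empty for all $k\ge k_1$ and $q>q_*$. Here $q_*$ does not depend on the sets $\Omega_k$, and it tends to $0$ as $k_1\to\infty$. We take $k_1$ so large that $q_*\le1/(4m)$.

One obtains $\Omega_k^{2q}$ from $\Omega_k^q$ by repeatedly deleting a whole row of cubes whose lines have measure less than $2q$. Each row is emptied at most once. So
$$\Omega_k^q\setminus\Omega_k^{2q}=R_1\cup\dots\cup R_m,$$
where every $v$-line of $R_v$ has measure less than $2q$.

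Let $E_{k,v,q}\subset K_{I(v)}$ be the union of a maximal disjoint family of $k$-poor sets of measure at least $q^m$. If $S$ is a non-empty $v$-slice of $\Omega_k^q$, then $S\setminus E_{k,v,q}$ is $k$-poor. By maximality its measure is less than $q^m\le q\,\mu_{I(v)}(S)$. Split $R_v$ according to whether $x_{I(v)}$ belongs to $E_{k,v,q}$. This gives
$$\mu(R_v)\le q\,\mu(\Omega_k')+2q\,\mu_{I(v)}(E_{k,v,q}).$$

Sum over $v$ and over dyadic $q\le q_*$. The first terms contribute at most $2mq_*\mu(\Omega_k')\le\mu(\Omega_k')/2$, so
$$\mu(\Omega_k')\le4\sum_v\sum_{q\le q_*}q\,\mu_{I(v)}(E_{k,v,q}).$$
Now sum over $k$, using Lemma~\ref{poor}(b) with $a=q^m$ and \eqref{removed}. We get
$$\sum_{k\ge k_1}\mu(\Omega_k)\lesssim\sum_{q\le q_*}q\log(1/q)+\sum_{k\ge k_1}\delta_k^\beta .$$
The right-hand side tends to $0$ as $k_1\to\infty$.
\end{proof}

\section{A bilinear estimate}\label{sbilinear}

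The two lemmas of this section are variants of the estimate behind Falconer's theorem \cite{Falc}. In both, $\sigma$ and $\sigma'$ are finite Borel measures on a fixed ball $B(0,R)\subset\R^d$.

\begin{lemma}\label{bilinear}
Let $\xi\in\R$, $|\xi|\ge1$. Suppose that every ball of radius $1/|\xi|$ has $\sigma$-measure at most $M$ and $\sigma'$-measure at most $M'$. Then for Borel functions with $|f|,|g|\le1$,
$$\Big|\iint e(\xi\,u\cdot u')f(u)g(u')\,d\sigma(u)\,d\sigma'(u')\Big|^2\lesssim|\xi|^dMM'\|\sigma\|\|\sigma'\| .$$
\end{lemma}

\begin{proof}
Let $h(\zeta)=\int e(\zeta\cdot u')g(u')\,d\sigma'(u')$. Then $h=h*\chi$ for a Schwartz function $\chi$ depending only on $R$ and $d$, so $|h|^2\lesssim|h|^2*|\chi|$. By the rapid decay of $\chi$,
$$\int|\chi(\xi u-\zeta)|\,d\sigma(u)\lesssim M(1+|\zeta|/|\xi|)^{-d-1}.$$
By Cauchy--Schwarz, the left-hand side of the lemma is thus at most
$$\|\sigma\|\int|h(\xi u)|^2d\sigma(u)\lesssim\|\sigma\|M\int|h(\zeta)|^2(1+|\zeta|/|\xi|)^{-d-1}d\zeta .$$
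For $\Lambda\ge|\xi|$, majorise the indicator of $B(0,\Lambda)$ by a non-negative function whose Fourier transform is supported in $B(0,1/\Lambda)$ and is $O(\Lambda^d)$. This gives
$$\int_{|\zeta|\le\Lambda}|h|^2\lesssim\Lambda^d(\sigma'\times\sigma')\{|u-u'|<1/\Lambda\}\le\Lambda^dM'\|\sigma'\| .$$
Sum over $\Lambda=2^j|\xi|$, $j\ge0$.
\end{proof}

\begin{lemma}\label{incidence}
Let $0<\kappa<1$. Suppose that every ball of radius $\delta$ has $\sigma$-measure at most $\alpha$ and $\sigma'$-measure at most $\alpha'$. Let $B$ be a Borel subset of a fixed bounded interval, and suppose that its $\delta$-neighbourhood has relative measure at most $\vartheta$ in every interval of length $\delta^{1-\kappa}$. Then
$$(\sigma\times\sigma')\{u\cdot u'\in B\}\lesssim\vartheta\|\sigma\|\|\sigma'\|+\big(\delta^{-1-d-\kappa d}\alpha\alpha'\|\sigma\|\|\sigma'\|\big)^{1/2}.$$
\end{lemma}

\begin{proof}
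Write $\varphi_r=r^{-1}\varphi(\cdot/r)$ and $\rho=\delta^{1-\kappa}$. Take Schwartz functions $\varphi,\psi$ on $\R$ such that $\varphi\ge0$, $\varphi\ge1$ on $[-1,1]$, $\widehat\varphi$ is supported in $[-1,1]$, and $\widehat\psi=1$ on $[-1,1]$. Let $f$ be the convolution of $\varphi_\delta$ with the indicator of the $\delta$-neighbourhood of $B$. Then $f\ge1_B$ and $\|f\|_2\lesssim1$.

By the hypothesis on $B$ we have $|f*\psi_\rho|\lesssim\vartheta$. So $f*\psi_\rho$ contributes the first term to $\iint f(u\cdot u')\,d\sigma\,d\sigma'$.

The Fourier transform of $f-f*\psi_\rho$ is supported in $1/\rho\le|\xi|\le1/\delta$. By Cauchy--Schwarz its $L^1$ norm is $O(\delta^{-1/2})$. For such $\xi$, Lemma~\ref{bilinear} applies with $M\lesssim\alpha(\delta|\xi|)^{-d}$ and $M'\lesssim\alpha'(\delta|\xi|)^{-d}$. Thus
$$|\xi|^dMM'\lesssim\alpha\alpha'\delta^{-2d}|\xi|^{-d}\le\alpha\alpha'\delta^{-d-\kappa d},$$
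and Fourier inversion gives the second term.
\end{proof}

\section{Open questions}\label{sopen}

The first question is what remains of M\'ath\'e's problem for large $n$.

\begin{question}
Is there a constant $C$ such that $\iA(E)$ has positive Lebesgue measure, or at least dimension $1$, for every Borel set $E\subset\R^n$ with $\dim_H E>n/3+C$?
\end{question}

Our proof stops at $1/2$ because it needs two side lengths together to range over a set of dimension less than $1$. It uses only that the angle depends on each side, and not that it does so non-linearly.

\begin{question}
Let $2\le r\le m$. Is there a constant $C_m$ such that $\dim_H E>n/r+C_m$ implies $\dim_H\Delta_m(E)\ge t(m,r-1)$?
\end{question}

Here $t(m,1)=\binom m2$. By Theorem~\ref{lenz}, a positive answer would mean that the least dimension of $\Delta_m(E)$ is always the number of edges in the complement of a Tur\'an graph, apart from bounded intervals around the points $n/r$. Theorem~\ref{main} settles the case $r=m\ge3$, and the Fourier argument of Section~\ref{striangles} settles $r=2$.

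\end{document}
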